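\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Absence of positive eigenvalues\\ in many-body systems with hard cores}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many-body Schr\"odinger operators with Dirichlet conditions on compact hard cores of arbitrary shape are studied. It is shown that they have no positive eigenvalues unless the cores confine the system, or one of its subsystems, to a bounded region. The number of particles is arbitrary, and no smoothness, convexity or non-trapping is required. Trapped modes in planar junctions of open waveguides are excluded by the same argument, for all angles between the branches.
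\end{abstract}

\section{Introduction}

Quantum many-body systems with hard cores have been treated in several works \cite{BGS,Gri,IS,AIIS}. Much of the theory of ordinary potentials has been carried over to them, including the Mourre estimate and the exponential decay of eigenfunctions. An exception is the theorem of Froese and Herbst \cite{FH} on the absence of positive eigenvalues. We prove it here for any number of particles and for cores of any shape.

Let $X$ be a finite-dimensional Euclidean space, and let $\{X^a\}$ be a finite family of distinct subspaces which is closed under sums and contains $X^0:=\{0\}$ and $X^{\max}:=X$. We write $a\le b$ if $X^a\subset X^b$, and $X^{a\vee b}:=X^a+X^b$. The splitting $X=X^a\oplus X_a$, where $X_a:=(X^a)^\perp$, gives $x=x^a+x_a$, $\nabla=\nabla^a+\nabla_a$ and $\Delta=\Delta^a+\Delta_a$. For each $a\ne0$ we are given a compact, possibly empty, \emph{core} $K_a\subset X^a$ and a potential $V_a=U_a+L_a+S_a$ on $X^a$. The three terms are real and measurable, and they satisfy:
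\begin{enumerate}
\item[(i)] $U_a$ has compact support and $|U_a|$ is infinitesimally form-bounded with respect to $-\Delta^a$. Moreover, $U_a$ is locally bounded outside a finite set $Z_a$, which is empty if $\dim X^a=1$.
\item[(ii)] $L_a$ is of class $C^1$ and tends to zero at infinity, and
$|\nabla L_a(y)|+|S_a(y)|\le\theta(|y|)$
with a non-increasing integrable function $\theta:[0,\infty)\to(0,\infty)$.
\end{enumerate}
The configuration space of the subsystem $b\neq0$ is the open set
\[
 \Omega^b:=\{x\in X^b \mid x^a\notin K_a \text{ whenever } 0\ne a\le b\}.
\]
Its Hamiltonian $H^b$ is the self-adjoint operator in $L^2(\Omega^b)$ associated with the form
\[
 h^b[u]:=\int_{\Omega^b}\Big(|\nabla u|^2+\sum_{0\ne a\le b}V_a(x^a)|u|^2\Big),
 \qquad \Dom(h^b):=H^1_0(\Omega^b).
\]
We put $H^0:=0$ on $\mathbb{C}$, and we omit the superscript when $b=\max$.

The question whether $H$ can have positive eigenvalues was taken up by Ito and Skibsted \cite{IS}. They excluded such eigenvalues for generalized two-body systems with bounded strictly convex cores, an example being the helium atom with a fixed nucleus of finite size. For more particles they proposed a reduction to high-energy resolvent estimates for the subsystems and left the problem open. We know of no later solution. Our main result removes the restrictions on both the number of particles and the geometry.

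\begin{Theorem}\label{Thm.main}
Assume that $\Omega^b$ has no bounded connected component whenever $0\ne b\ne\max$. Then
\[
 \sigma_{\mathrm p}(H)\cap(0,\infty)=\varnothing
\]
if and only if $\Omega$ has no bounded connected component. In that case, if $H\psi=E\psi$ and $\psi\neq0$, then $e^{\alpha|x|}\psi\notin L^2(\Omega)$ for every $\alpha>\sqrt{-E}$.
\end{Theorem}

The theorem applies to $N$ electrons with Coulomb interactions outside any compact set $K\subset\R^3$ with connected complement, because each $\Omega^b$ is then the product of a power of $\R^3\setminus K$ and a linear space. The set $K$ may consist of several nuclei, between which classical trajectories are trapped. The theorem also applies to $N$ hard spheres with pair potentials, because each $\Omega^b$ is then invariant under $x\mapsto tx$, $t\ge1$.

The main new step is the following statement, which needs no geometric assumption.

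\begin{Theorem}\label{Thm.super}
Let $H\psi=E\psi$ with $E\in\R$, and suppose that $e^{\alpha|x|}\psi\in L^2(\Omega)$ for all $\alpha>0$. Then $\psi$ vanishes on every unbounded connected component of $\Omega$.
\end{Theorem}

Our starting point is the treatment of the twisted Dirichlet--Neumann waveguide by Briet, Dittrich and Krej\v{c}i\v{r}\'{\i}k \cite{BDK}. They dilate in the longitudinal variable only, so that the boundary conditions are preserved, and they work with a commutator that controls only the longitudinal kinetic energy. In our setting each set $\{x^a\in K_a\}$ is a cylinder with longitudinal directions $X_a$. We therefore use the operators
\begin{equation}\label{conjugate}
 A_G:=\nabla G\cdot\nabla+\tfrac12\Delta G
\end{equation}
with convex functions $G$ whose gradient is longitudinal near all the cylinders at once. If $u=e^F\psi$ for such a function $F$, the commutator with $A_F$ gives
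\begin{equation}\label{idea}
 4\|A_Fu\|^2+2\int F''(\nabla u,\nabla u)+2\int F''(\nabla F,\nabla F)\,u^2
 =\frac12\int(\Delta^2F)\,u^2-\mathcal W_F[u],
\end{equation}
where $F''$ is the Hessian and $\mathcal W_F$ comes from the tails of the potentials. The cores do not appear in this identity.

The second term of \eqref{idea} does not see the transverse motion near a core. At a fixed energy this is harmless. But the weight $e^{\alpha|x|}$ raises the energy to $E+\alpha^2$, and for large $\alpha$ the transverse motion may be trapped for a very long time. We discard that term and use the third one, which is of order $\alpha^3$. Since the slope of $F$ has to stay bounded, its second derivative along rays must be integrable, and so the right-hand side has to have integrable coefficients too. This fails if $\nabla F$ is longitudinal only in tubes of fixed width, which produce errors of order $1/|x|$. It holds if $\nabla F$ is longitudinal in \emph{conical} neighbourhoods of the cylinders. No high-energy resolvent estimate is then needed.

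That some geometric hypothesis is necessary in Theorem~\ref{Thm.main} can be seen from two non-interacting particles in $\R^3$. Let the first be excluded from a spherical shell, and let the second be bound by a potential well. The product of a high mode of the cavity and a bound state of the well is an eigenfunction with positive energy, although $\Omega$ has no bounded component. We also point out that the integrability of $\theta$ is slightly more than the decay $\theta(t)=o(1/t)$ which suffices without cores \cite{FH}. We do not know whether it can be relaxed.

The two convex functions that we use come from scattering theory. They are due to Graf \cite{Graf} (see also \cite{DG}) and Yafaev \cite{Yafaev}. The passage from a Mourre estimate \cite{Mourre} to exponential decay follows \cite{FH}. For hard cores, results of this last kind are already available in \cite{Gri,IS,AIIS}; we give short proofs under our own hypotheses.

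We proceed as follows. Section~\ref{Sec.super} justifies \eqref{idea} and proves Theorem~\ref{Thm.super}. Section~\ref{Sec.positive} shows that an eigenfunction with positive energy decays faster than any exponential, which yields Theorem~\ref{Thm.main}. In Section~\ref{Sec.junction} the argument is applied to open waveguides.

\section{Absence of super-exponentially decaying eigenfunctions}\label{Sec.super}

Since $H$ commutes with complex conjugation, we work with real functions. Elements of $H^1_0(\Omega)$ are extended by zero, integrals are taken over $X$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. We fix $R_0\ge1$ such that $K_a\cup\supp U_a\subset\{|y|<R_0\}$ for all $a\neq0$. A smooth function $G$ on $X$ is called \emph{longitudinal} if
\begin{equation}\label{longitudinal}
 \nabla^aG=0 \quad\text{on}\quad \{|x^a|\le R_0\} \qquad\text{for all } a\ne0 .
\end{equation}
A smooth function of a longitudinal function is again longitudinal.

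\subsection{The Hamiltonian}

By (i) and (ii), we have $\|\nabla u\|^2\le 2h[u]+C\|u\|^2$ on $H_0^1(\Omega)$.

\begin{Proposition}\label{Prop.weight}
Let $H\psi=E\psi$. Let $F$ be smooth with $\nabla F$ and $F''$ bounded, and suppose that $u:=e^F\psi\in L^2$. Then $u\in\Dom(H)$ and
\begin{equation}\label{weighted}
 Hu=(E+|\nabla F|^2)u-2A_Fu, \qquad
 \|\nabla u\|\le C\,(1+\|\nabla F\|_\infty)\,\|u\|,
\end{equation}
where $C$ does not depend on $F$.
\end{Proposition}

\begin{proof}
Put $F_k:=\min(F,k)$ and $u_k:=e^{F_k}\psi$. Testing the eigenvalue equation with $e^{2F_k}\psi\in H^1_0(\Omega)$ gives $h[u_k]=\int(E+|\nabla F_k|^2)u_k^2$. Thus $u_k$ is bounded in $H^1_0(\Omega)$, and it converges to $u$ in $L^2$. It follows that $u\in H_0^1(\Omega)$ and that the inequality holds. By the Leibniz rule, the equation in \eqref{weighted} holds in the sense of distributions in $\Omega$. Its right-hand side is in $L^2$, so $u\in\Dom(H)$.
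\end{proof}

\subsection{The conjugate operators}

Let $\Pi_b$ be the orthogonal projection onto $X_b$. The seminorms $|x^{a\vee b}|$ and $|x^a|+|x^b|$ have the same kernel. Hence there is $C_0\ge1$ such that
\begin{equation}\label{join}
 |x^{a\vee b}|^2\le C_0\,(|x^a|^2+|x^b|^2)\qquad\text{for all } a,b,x .
\end{equation}

\begin{Proposition}\label{Prop.Graf}
There exist a smooth convex function $g:X\to[1,\infty)$ and a constant $C_1$ with the following properties, where $\tilde g:=g-\frac12|x|^2$.
\begin{enumerate}
\item[(a)] $\nabla^ag=0$ on $\{|x^a|\le1\}$ for every $a\neq 0$.
\item[(b)] If $|x^a|\ge C_1$ for all $a\not\le b$, then $g''(x)\ge\Pi_b$.
\item[(c)] The function $\tilde g$ and all its derivatives are bounded, and so are $x\cdot\nabla\tilde g$ and $\tilde g''x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\Lambda:=10C_0$, $\rho_0:=0$ and $\rho_b:=\Lambda^{\dim X^b}$ for $b\ne0$. The function
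\[
 g_*(x):=\tfrac12\max_b\,(|x_b|^2+\rho_b)=\tfrac12|x|^2+\tfrac12\max_b\,(\rho_b-|x^b|^2)
\]
is convex and at least $\Lambda/2$, and the last maximum lies in $[0,\rho_{\max}]$. Let $g$ be the convolution of $g_*$ with a smooth even probability density supported in the open unit ball. Then $g$ is smooth and convex, $g\ge1$, and $\tilde g$ is bounded together with all its derivatives.

Suppose that the maximum at $x$ is attained at an index $b$ with $a\not\le b$, and let $c:=a\vee b$. Then $\rho_c\ge\Lambda$ and $\rho_b\le\rho_c/\Lambda$. Comparison with the indices $0$ and $c$ gives $|x^b|^2\le\rho_b$ and $\rho_c\le\rho_b+|x^c|^2$. By \eqref{join},
\[
 \rho_c\le C_0|x^a|^2+2C_0\rho_b\le C_0|x^a|^2+\tfrac15\rho_c ,
\]
so $|x^a|^2\ge8$. On $\{|x^a|\le2\}$ the maximum may therefore be restricted to $b\ge a$, and $g_*$ does not depend on $x^a$ there. This proves (a).

Let $C_1:=\sqrt{\rho_{\max}}+2$, and suppose that $|x^a|\ge C_1$ for all $a\not\le b$. Within distance $2$ of $x$ these indices can be omitted from the maximum. Thus $\tilde g$ depends only on $x^b$ near $x$. The matrix $g''(x)$ is then block diagonal, with the identity on $X_b$ and a non-negative block on $X^b$. This proves (b).

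Finally, for an arbitrary $x$, let $b$ be the join of all $a$ with $|x^a|<C_1$. The previous paragraph applies to this $b$, and $|x^b|$ is bounded independently of $x$ by \eqref{join}. Hence $x\cdot\nabla\tilde g=x^b\cdot\nabla\tilde g$ and $\tilde g''x=\tilde g''x^b$ are bounded.
\end{proof}

A function that is longitudinal in cones can be read off from a single level set of $g$.

\begin{Proposition}\label{Prop.Yafaev}
There is a convex function $m$ on $X$, positively homogeneous of degree one and smooth and positive on $X\setminus\{0\}$, such that $\inf_{x\neq0}|\nabla m|>0$ and
\begin{equation}\label{cone}
 \nabla^am(x)=0\qquad\text{if } x\ne0 \text{ and } |x^a|\le m(x).
\end{equation}
\end{Proposition}

\begin{proof}
Fix $T>g(0)$. The set $\{g\le T\}$ is compact and convex, and $0$ is an interior point. Let $m$ be its Minkowski functional, so that $g(x/m(x))=T$ for $x\neq0$. If $g(y)=T$, then $y\cdot\nabla g(y)\ge T-g(0)>0$ by convexity. By the implicit function theorem, $m$ is smooth away from $0$ and
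\[
 \nabla m(x)=\frac{\nabla g(y)}{y\cdot\nabla g(y)},\qquad y:=\frac{x}{m(x)} .
\]
Now \eqref{cone} follows from Proposition~\ref{Prop.Graf}(a). The lower bound for $|\nabla m|$ follows from $x\cdot\nabla m=m$.
\end{proof}

\subsection{The commutator}

For a smooth function $G$ we set
\begin{equation}\label{tails}
 \mathcal W_G[u]:=\sum_{a\ne0}\int\Big\{-(\nabla^aG\cdot\nabla L_a)\,u^2
 +S_a\,\big((\Delta^aG)\,u^2+2u\,\nabla^aG\cdot\nabla u\big)\Big\}.
\end{equation}
By (ii),
\begin{equation}\label{tails.bound}
 |\mathcal W_G[u]|\le 2\sum_{a\ne0}\int\theta(|x^a|)\,\big(|\nabla^aG|+|\Delta^aG|\big)\,\big(u^2+|u||\nabla u|\big).
\end{equation}
If $G$ and $f$ are bounded in their first derivatives, and $f$ and $\Delta G$ are bounded, then for $u\in H^1(X)$
\begin{equation}\label{parts}
 2(fu,A_Gu)=\int f\,\dive(u^2\nabla G)=-\int(\nabla G\cdot\nabla f)\,u^2 .
\end{equation}

As $\partial\Omega$ has no regularity, we cannot integrate by parts twice. Instead we differentiate the form along the flow of $\nabla G$.

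\begin{Proposition}\label{Prop.virial}
Let $G$ be longitudinal, with all derivatives of positive order bounded. Then, for every $u\in\Dom(H)$,
\begin{equation}\label{virial}
 2(Hu,A_Gu)=2\int G''(\nabla u,\nabla u)-\frac12\int(\Delta^2G)\,u^2+\mathcal W_G[u].
\end{equation}
\end{Proposition}

\begin{proof}
Let $\kappa_t$ be the flow of $\nabla G$. By \eqref{longitudinal}, a trajectory that meets $\{|x^a|\le R_0\}$ stays in one translate of $X_a$ for all times. Hence $\kappa_t(\Omega)=\Omega$ and $U\circ\kappa_t=U$, where $U:=\sum_aU_a(x^a)$. The operators
\[
 T_tu:=(\det\kappa_t')^{1/2}\,u\circ\kappa_t
\]
form a unitary group on $L^2(\Omega)$. They preserve $C_0^\infty(\Omega)$ and are bounded in the $H^1$ norm, locally uniformly in $t$. By density, every $u\in H^1_0(\Omega)$ satisfies $T_tu\to u$ in $H^1_0(\Omega)$ and $t^{-1}(T_tu-u)\to A_Gu$ in $L^2$ as $t\to0$.

Let $h_U$ and $H_U$ be the form and the operator with the potential $U$ alone. Since $H-H_U$ is bounded, $\Dom(H_U)=\Dom(H)$. Uniformly on $X$,
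\[
 \kappa_t'=I+tG''+O(t^2),\qquad \nabla\log\det\kappa_t'=t\,\nabla\Delta G+O(t^2).
\]
The term with $U$ is invariant under $T_t$, so a change of variables gives
\[
 h_U(T_tu,T_tv)-h_U(u,v)=t\,q(u,v)+O(t^2)\,\|u\|_{H^1}\|v\|_{H^1}.
\]
Here $q$ is the bounded symmetric form on $H^1_0(\Omega)$ with
\[
 q[u]=2\int G''(\nabla u,\nabla u)+\int u\,\nabla u\cdot\nabla\Delta G
 =2\int G''(\nabla u,\nabla u)-\frac12\int(\Delta^2G)\,u^2 .
\]
Take $u\in\Dom(H)$ and $v:=T_{-t}u$. The difference of forms above then equals $(H_Uu,T_tu-T_{-t}u)$. Dividing by $t$ and letting $t\to0$, we obtain $2(H_Uu,A_Gu)=q[u]$.

It remains to add the tails. The contribution of $L_a$ is given by \eqref{parts}. For $S_a$ we use the first equality in \eqref{parts} and split the divergence into its $X^a$ and $X_a$ parts. The second part integrates to zero over almost every translate of $X_a$, on which $S_a$ is constant. The first part gives the term in \eqref{tails}.
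\end{proof}

Let $F$ satisfy the hypotheses of both Propositions~\ref{Prop.weight} and~\ref{Prop.virial}. By \eqref{weighted} and \eqref{parts},
\[
 2(Hu,A_Fu)=-2\int F''(\nabla F,\nabla F)\,u^2-4\|A_Fu\|^2 .
\]
Together with \eqref{virial}, this proves \eqref{idea}.

\subsection{The weighted estimate}

We now prove Theorem~\ref{Thm.super}. First we replace $\theta$ by the smooth function
\[
 \Theta(t):=\sum_{k=0}^\infty\theta(2^k)\,(1+2^{-k}t)^{-3},\qquad t\ge0 .
\]
It is integrable because $\sum_k2^k\theta(2^k)<\infty$. Inspection of the individual terms shows that
\begin{equation}\label{Theta}
 |\Theta^{(j)}(t)|\le C_j(1+t)^{-j}\,\Theta(t)\quad(t\ge0),\qquad
 \theta(t)+t^{-3}\le C\,\Theta(t)\quad(t\ge1).
\end{equation}
In particular, $w(x):=\Theta\big(\sqrt{1+|x|^2}\big)$ is comparable to $\Theta(m(x))$, and $\log w$ has bounded first and second derivatives.

Put $R_1:=R_0+1$. Choose a smooth function $0\le\zeta\le1$ which vanishes on $[0,R_0]$ and equals $1$ on $[R_1,\infty)$. Define $\Phi$ by $\Phi''=\zeta\Theta$ and $\Phi(0)=\Phi'(0)=0$. Then $\Phi$ is convex and non-decreasing, $\Phi'$ is bounded, and $\Phi'(R_1)>0$. For $\alpha\ge1$, let
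\[
 F:=\alpha\,\Phi(m),\qquad u:=e^F\psi .
\]
The function $F$ is smooth and convex, and its derivatives of positive order are bounded. It is longitudinal: if $|x^a|\le R_0$, then either $m(x)\le R_0$ and $\nabla F(x)=0$, or \eqref{cone} applies. Since $F\le C\alpha|x|$, we have $u\in L^2$, so \eqref{idea} holds. In what follows, the positive constants $c$ and $C$ do not depend on $\alpha$.

All three terms on the left of \eqref{idea} have non-negative integrands. Since $F''\ge\alpha\Phi''(m)\,\nabla m\otimes\nabla m$, we have
\begin{equation}\label{gain}
 F''(\nabla F,\nabla F)\ge\alpha^3\,\Phi''(m)\,\Phi'(m)^2\,|\nabla m|^4\ge c\,\alpha^3w
 \qquad\text{on}\quad\{m\ge R_1\}.
\end{equation}

We turn to the right-hand side. The function $\Delta^2F$ is a sum of terms $\alpha\Phi^{(j)}(m)$, $1\le j\le4$, each multiplied by a homogeneous function of degree $j-4$. Hence $|\Delta^2F|\le C\alpha w$ by \eqref{Theta}. The functions $\nabla^aF$ and $\Delta^aF$ are bounded by $C\alpha$, and by \eqref{cone} they are supported in $\{|x^a|\ge m\ge R_0\}$. On that set $\theta(|x^a|)\le\theta(m)\le Cw$. Therefore \eqref{tails.bound} gives
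\[
 |\mathcal W_F[u]|\le C\alpha\int w\,\big(u^2+|u||\nabla u|\big).
\]
Proposition~\ref{Prop.weight}, applied to the weight $F+\frac12\log w$, shows that $\|w^{1/2}\nabla u\|\le C\alpha\|w^{1/2}u\|$. Inserting these bounds and \eqref{gain} into \eqref{idea}, we arrive at
\[
 c\,\alpha^3\int_{\{m\ge R_1\}}w\,u^2\le C\alpha^2\int w\,u^2 .
\]
For all large $\alpha$ it follows that
\[
 \int_{\{m\ge R_1\}}w\,e^{2\alpha\Phi(m)}\psi^2\le\int_{\{m\le R_1\}}w\,u^2\le C\,e^{2\alpha\Phi(R_1)}\|\psi\|^2 .
\]
Since $\Phi(m)>\Phi(R_1)$ where $m>R_1$, the limit $\alpha\to\infty$ shows that $\psi=0$ on $\{m>R_1\}$.

Let $\Omega'$ be an unbounded component of $\Omega$, and let $\Sigma:=\bigcup_a\{x^a\in Z_a\}$. The set $\Sigma$ is a finite union of affine subspaces of codimension at least two, so $\Omega'\setminus\Sigma$ is open and connected. The potential is locally bounded there, and hence $\psi\in H^2_{\mathrm{loc}}(\Omega'\setminus\Sigma)$. We now use the unique continuation theorem \cite[Thm.~XIII.63]{RS}: an $H^2_{\mathrm{loc}}$ function on a connected open set which satisfies $|\Delta\psi|\le M|\psi|$ and vanishes near one point vanishes identically. Applied to relatively compact connected subsets of $\Omega'\setminus\Sigma$, it gives $\psi=0$ on $\Omega'$. This proves Theorem~\ref{Thm.super}.

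\section{Absence of positive eigenvalues}\label{Sec.positive}

In the next two subsections we assume that
\begin{equation}\label{induction}
 \text{no operator $H^b$ with $b\ne\max$ has a positive eigenvalue.}
\end{equation}
For $R\ge R_0$, the function $g_R(x):=R^2g(x/R)$ is convex and longitudinal. We fix a smooth non-increasing function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\subsection{The Mourre estimate}

We need the estimate only at one fixed energy and only for states located near infinity. A concentration-compactness argument in the spirit of \cite{Lions} is therefore sufficient.

\begin{Proposition}\label{Prop.Mourre}
For every $\lambda>0$ and $R\ge R_0$ there is $\delta>0$ such that
\[
 \int g_R''(\nabla u,\nabla u)\ge\frac\lambda2
\]
for all $u\in\Dom(H)$ with $\|u\|=1$, $\|(H-\lambda)u\|\le\delta$ and $\|1_{\{|x|\le1/\delta\}}u\|\le\delta$.
\end{Proposition}

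\begin{proof}
Otherwise there is a sequence $u_n$ which satisfies the hypotheses with $\delta=1/n$ and violates the conclusion. It is bounded in $H^1$. We show that, along a subsequence, the lower limit of the integrals is at least $\lambda$.

\emph{Step 1: decomposition into channels.} Let $\mu_n$ be the measure with density $u_n^2+|\nabla u_n|^2$. Passing to a subsequence, we may assume that $\mu_n\{|x^a|\le k\}$ converges for all $a$ and all integers $k$. If the integers $t_n$ tend to infinity slowly enough, then
\[
 \lim_{n\to\infty}\mu_n\{|x^a|\le t_n\}=\lim_{k\to\infty}\lim_{n\to\infty}\mu_n\{|x^a|\le k\}
\]
for every $a$, that is,
\begin{equation}\label{gap}
 \lim_{k\to\infty}\lim_{n\to\infty}\mu_n\{k<|x^a|\le t_n\}=0 .
\end{equation}
Define $s_n$ by $2s_n^2=t_n$, and put
\[
 B_n:=\bigcup_a\{s_n\le|x^a|\le t_n\},\qquad
 J_b:=\chi\Big(\frac{|x^b|}{s_n}\Big)\prod_{a\not\le b}\Big(1-\chi\Big(\frac{|x^a|}{s_n^2}\Big)\Big),\qquad
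 v_{n,b}:=J_bu_n .
\]
By \eqref{gap}, $\mu_n(B_n)\to0$. The first and second derivatives of $J_b$ tend to zero uniformly.

Let $n$ be large and $x\notin B_n$. By \eqref{join}, the set of indices $a$ with $|x^a|<s_n$ is closed under joins, so it equals $\{a\mid a\le b\}$ for some $b$. For the remaining indices, $|x^a|>t_n$. Thus, near $x$, we have $J_b=1$ and all the other cut-offs vanish. Moreover, $g_R''(x)\ge\Pi_b$ by Proposition~\ref{Prop.Graf}(b). Since $g_R''\ge0$ everywhere, it follows that
\begin{equation}\label{channels}
 \sum_b\|v_{n,b}\|^2\to1,\qquad
 \int g_R''(\nabla u_n,\nabla u_n)\ge\sum_b\|\nabla_bv_{n,b}\|^2-o(1).
\end{equation}
Another consequence of \eqref{gap} is
\begin{equation}\label{tight}
 \lim_{k\to\infty}\limsup_{n\to\infty}\|1_{\{|x^b|>k\}}v_{n,b}\|=0 .
\end{equation}
As $u_n\to0$ locally in $L^2$, this gives $\|v_{n,\max}\|\to0$. It remains to prove that, for $b\ne\max$,
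\begin{equation}\label{channel}
 \|\nabla_bv_{n,b}\|^2\ge\lambda\|v_{n,b}\|^2-o(1).
\end{equation}

\emph{Step 2: a single channel.} Fix $b\ne\max$ and write $v_n:=v_{n,b}$. On $\supp J_b$ we have $|x^a|\ge s_n^2$ for all $a\not\le b$. For large $n$, the sets $\Omega$ and $\Omega^b\times X_b$ therefore coincide near $\supp J_b$, and the potentials $V_a$ with $a\not\le b$ tend to zero uniformly there. The Dirichlet operator on $\Omega^b\times X_b$ with the remaining potentials is $H^b-\Delta_b$. By the Leibniz rule, $v_n$ belongs to its domain and
\begin{equation}\label{Weyl}
 \|(H^b-\Delta_b-\lambda)v_n\|\to0 .
\end{equation}

Fix $\eps\in(0,\lambda)$, $\eta>0$ and $k$. We claim that there is $C$ such that
\begin{equation}\label{compact}
 \|1_{\{|x^b|\le k\}}\varphi\|\le\eta\|\varphi\|+C\|(H^b-e)\varphi\|
 \qquad\text{for all } \varphi\in\Dom(H^b),\ e\in[\eps,\lambda].
\end{equation}
This is obvious for $b=0$. If it failed for some $b\neq0$, we would find normalized $\varphi_j$ and numbers $e_j\to e\in[\eps,\lambda]$ with $(H^b-e_j)\varphi_j\to0$ and $\|1_{\{|x^b|\le k\}}\varphi_j\|\ge\eta$. A subsequence would converge weakly in $H^1_0(\Omega^b)$. Its limit would be non-zero by the Rellich theorem, and it would be an eigenfunction with eigenvalue $e$. This contradicts \eqref{induction}.

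Now take the Fourier transform in $x_b$, with dual variable $\xi$. Let $P$ be the projection onto $\{|\xi|^2\le\lambda-\eps\}$; it commutes with functions of $x^b$. Applying \eqref{compact} in each fibre with $e=\lambda-|\xi|^2$, we get
\[
 \|Pv_n\|\le\|1_{\{|x^b|>k\}}v_n\|+\eta\|v_n\|+C\|(H^b-\Delta_b-\lambda)v_n\| .
\]
Let $n\to\infty$ first, and then $\eta\to0$ and $k\to\infty$. By \eqref{Weyl} and \eqref{tight}, $\|Pv_n\|\to0$. Hence $\|\nabla_bv_n\|^2\ge(\lambda-\eps)\|v_n\|^2-o(1)$. Since $\eps$ is arbitrary, \eqref{channel} follows.
\end{proof}

\subsection{The rate of decay}

\begin{Proposition}\label{Prop.decay}
Let $H\psi=E\psi$ and $\alpha_0:=\sup\{\alpha\ge0\mid e^{\alpha|x|}\psi\in L^2\}$. If $\alpha_0<\infty$, then $E+\alpha_0^2\le0$.
\end{Proposition}

\begin{proof}
Suppose that $\lambda:=E+\alpha_0^2$ is finite and positive. We shall choose first $R\ge R_0$, then $\beta\in(0,1)$, and finally let $s\to\infty$.

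\emph{Step 1: the weights.} Put $r:=\sqrt{2g_R}\ge1$, $D:=\nabla g_R\cdot\nabla$ and $A:=A_{g_R}$. The function $r-|x|$ is bounded. All derivatives of $r$ of positive order are bounded, and $\|\nabla r\|_\infty$ does not depend on $R$. Proposition~\ref{Prop.Graf}(c) gives $|\nabla g_R|^2=r^2+O(1)$ and $g_R''\nabla g_R=\nabla g_R+O(1)$. Consequently,
\begin{equation}\label{radial}
 |\nabla r|^2=1+O(r^{-2}),\qquad Dr=r|\nabla r|^2,\qquad
 D|\nabla r|^2=2g_R''(\nabla r,\nabla r)-2|\nabla r|^4=O(r^{-1}).
\end{equation}
Let $\alpha:=\max(\alpha_0-\beta/2,0)$ and, for $s\ge1$,
\[
 F:=f(r):=\alpha r+\frac{\beta r}{1+r/s},\qquad
 u_s:=\frac{e^F\psi}{\|e^F\psi\|},\qquad \gamma:=\frac{f'(r)}{r}>0 .
\]
Thus $\nabla F=\gamma\nabla g_R$. The second term of $F$ is bounded for fixed $s$, so $e^F\psi\in L^2$. Since $\alpha+\beta>\alpha_0$, monotone convergence gives $\|e^F\psi\|\to\infty$ as $s\to\infty$. Hence $u_s\to0$ in $H^1_{\mathrm{loc}}(X)$. By Proposition~\ref{Prop.weight}, $\|u_s\|_{H^1}$ is bounded independently of $R$, $\beta$ and $s$.

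We have $|f'-\alpha_0|+|rf''|+|r^2f'''|\le C\beta$. With \eqref{radial}, this yields
\begin{equation}\label{symbols}
 \gamma+|D\gamma|+|D^2\gamma|\le\frac{C_R}{r},\qquad
 \big||\nabla F|^2-\alpha_0^2\big|+\big|D|\nabla F|^2\big|\le C_R\Big(\beta+\frac1r\Big),
\end{equation}
where $C_R$ does not depend on $\beta$ and $s$.

\emph{Step 2: the virial inequality.} Write $u:=u_s$. Let $\eta:=\chi(r/k)$, and let $G$ be a function of $r$ with $\nabla G=\eta\nabla g_R$. It satisfies the hypotheses of Proposition~\ref{Prop.virial}. We have $A_F=\gamma A+\frac12D\gamma$ and $A_G=\eta A+\frac12D\eta$. An integration by parts as in \eqref{parts} gives
\[
 4(A_Fu,A_Gu)=4\int\gamma\eta\,(Au)^2-\int\big(D^2(\gamma\eta)-D\gamma\,D\eta\big)u^2 .
\]
Combining this with \eqref{weighted}, \eqref{parts} and \eqref{virial}, we obtain
\[
 2\int G''(\nabla u,\nabla u)+4\int\gamma\eta\,(Au)^2
 =\int\Big(\tfrac12\Delta^2G-\eta\,D|\nabla F|^2+D^2(\gamma\eta)-D\gamma\,D\eta\Big)u^2-\mathcal W_G[u].
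\]
Let $k\to\infty$. The functions $G''$, $\Delta^2G$, $D\eta$ and $D^2\eta$ are bounded uniformly in $k$. Also $|\nabla^aG|\le|\nabla^ag_R|\le C|x^a|$, because $\nabla^ag_R$ vanishes on $X_a$ and $g_R''$ is bounded independently of $R$. Since $\theta$ is monotone and integrable, $t\theta(t)\to0$ as $t\to\infty$. Dominated convergence applies to every term but the second, to which we apply Fatou's lemma. Thus
\begin{equation}\label{FH}
 2\int g_R''(\nabla u,\nabla u)+4\int\gamma\,(Au)^2
 \le\int\Big(\tfrac12\Delta^2g_R-D|\nabla F|^2+D^2\gamma\Big)u^2-\mathcal W_{g_R}[u].
\end{equation}

\emph{Step 3: the parameters.} We have $|\Delta^2g_R|\le CR^{-2}$. The functions $\nabla^ag_R$ and $\Delta^ag_R$ vanish on $\{|x^a|\le R\}$, so \eqref{tails.bound} gives
\[
 |\mathcal W_{g_R}[u]|\le C\,\Big(\sup_{t\ge R}t\theta(t)\Big)\|u\|_{H^1}^2
\]
with $C$ independent of $R$. We fix $R$ so large that these two terms contribute at most $\lambda/4$ to the right-hand side of \eqref{FH}, for all $\beta$ and $s$. Let $\delta$ be given by Proposition~\ref{Prop.Mourre}, and fix $\beta$ with $C_R\beta<\min(\lambda/4,\delta)$. Since $\int r^{-1}u_s^2\to0$, it follows from \eqref{symbols} and \eqref{FH} that
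\begin{equation}\label{upper}
 \limsup_{s\to\infty}\Big(2\int g_R''(\nabla u_s,\nabla u_s)+4\int\gamma\,(Au_s)^2\Big)\le\frac\lambda2 .
\end{equation}
For any $\rho>1$, we have $\|1_{\{r\le\rho\}}\gamma Au_s\|\to0$ and
\[
 \|1_{\{r>\rho\}}\gamma Au_s\|^2\le\frac{C_R}{\rho}\int\gamma\,(Au_s)^2 .
\]
Hence $\|\gamma Au_s\|\to0$, and then $\|A_Fu_s\|\to0$. By \eqref{weighted} and \eqref{symbols},
\[
 \limsup_{s\to\infty}\|(H-\lambda)u_s\|\le C_R\beta<\delta .
\]
So Proposition~\ref{Prop.Mourre} applies to $u_s$ for all large $s$, and the left-hand side of \eqref{upper} is at least $\lambda$. This is a contradiction.
\end{proof}

\subsection{Conclusion}

Suppose that \eqref{induction} holds and that $\Omega$ has no bounded component. Let $H\psi=E\psi$ with $\psi\ne0$. Theorem~\ref{Thm.super} gives $\alpha_0<\infty$, and Proposition~\ref{Prop.decay} then gives $E\le-\alpha_0^2$. In particular, $H$ has no positive eigenvalue, and $\alpha_0\le\sqrt{-E}$.

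Each $H^b$ with $b\ne0$ is an operator of the same type as $H$, built from the family $\{X^a\}_{a\le b}$ in the space $X^b$. The operator $H^0$ has no positive eigenvalue. By induction on $\dim X^b$, the previous paragraph shows that \eqref{induction} follows from the hypothesis of Theorem~\ref{Thm.main}.

Conversely, a bounded component of $\Omega$ defines a direct summand of $H$ which is bounded from below and has compact resolvent. Its eigenvalues tend to $+\infty$. The proof of Theorem~\ref{Thm.main} is complete.

\section{Absence of trapped modes in junctions}\label{Sec.junction}

Let $e_1,\dots,e_M$ be distinct unit vectors in $\R^2$, let $d>0$, and consider the half-strips
\[
 \mathcal S_j:=\{x\mid x\cdot e_j>0,\ |x\cdot e_j^\perp|\le d\}.
\]
Let $B$ be a closed disc centred at the origin, outside which they are disjoint. Let $q$ be a bounded real function which depends only on $x\cdot e_j^\perp$ in $\mathcal S_j\setminus B$, and which equals a positive constant on each component of $\R^2\setminus(B\cup\bigcup_j\mathcal S_j)$. The constants may differ from one component to another. This describes a junction of open waveguides. Trapped modes were excluded in \cite{ABFH} when the angles between the branches exceed $\pi/2$. That restriction is not needed.

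\begin{Theorem}
The equation $\Delta\psi+q\psi=0$ has no non-zero solution in $L^2(\R^2)$.
\end{Theorem}

\begin{proof}
Let $E>0$ be the smallest of the constants, and put $U:=E-q$ and $H:=-\Delta+U$ on $\Omega=\R^2$. Then $\psi\in\Dom(H)$ and $H\psi=E\psi$. Take the family of subspaces consisting of $\{0\}$, $\R^2$ and the lines $\R e_j^\perp$, and let $R_0$ exceed both $d$ and the radius of $B$.

The flow of the gradient of a longitudinal function fixes each point of $\{|x|\le R_0\}$, and it moves each $\mathcal S_j$ along $e_j$. It therefore preserves $U$. Consequently, Section~\ref{Sec.super} applies without change, with $\mathcal W_G=0$. In Section~\ref{Sec.positive}, the structure of the potential and the assumption \eqref{induction} enter otherwise only in the proof of \eqref{channel}, which we now verify.

For $b=0$ and large $n$, we have $U\le0$ on $\supp v_n$, and $\|(H-\lambda)v_n\|\to0$. Testing with $v_n$ gives \eqref{channel}.

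Now let $X_b=\R e_j$. Then $\supp v_n\subset\{|x^b|\le2s_n,\ |x|\ge s_n^2\}$. For large $n$ this set has two components, lying in the directions $\pm e_j$. Near each of them, $U$ coincides with a bounded function $U_\pm(y)$ of $y:=x\cdot e_j^\perp$, which equals a non-positive constant for $y>d$. The operators $-\partial_y^2+U_\pm$ in $L^2(\R)$ have no positive eigenvalues, since an eigenfunction would be trigonometric for $y>d$. Step~2 of the proof of Proposition~\ref{Prop.Mourre} thus applies to both parts of $v_n$, with these operators in place of $H^b$.

Since $E>0$, Proposition~\ref{Prop.decay} gives $\alpha_0=\infty$, and Theorem~\ref{Thm.super} gives $\psi=0$.
\end{proof}

\end{document}
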